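\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sL}{\mathscr L}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{\mathbf{dim}}}
\newcommand{\HI}{\operatorname{H-Ind}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}

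\begin{document}
\title{Quantization and invariance of the homological index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A53; 16G20, 19K56, 47A55, 47B47}
\keywords{Index theory, quivers, moment maps, perturbations}

\begin{abstract}
The homological index of a non-Fredholm operator is the trace of a self-commutator. It takes all real values and changes under compact perturbations, whereas the Fredholm index, which has a very similar trace formula, does neither. We place both in one family, the traces of the moment map relations of finite quivers, and classify their behaviour. The largest Schatten class of perturbations preserving all the indices of a connected quiver is the compact operators, the Hilbert--Schmidt class or the trace class, according as the quiver is Dynkin, extended Dynkin or wild. For an acyclic quiver and a rational weight, the index is invariant under compact perturbations if and only if the weight lies in the cluster fan. In that case we prove an index theorem expressing it through Fredholm indices. Otherwise it takes every real value.
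\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
An index for operators which are not Fredholm was developed by Carey and Pincus \cite{CP} and by Gesztesy and Simon \cite{GS}. Carey and Kaad \cite{CK} interpreted its higher degree version
\begin{equation}\label{eq:ck}
\Tr\big((1-T^*T)^n-(1-TT^*)^n\big),
\end{equation}
the homological index, as a pairing in cyclic theory, and obtained sufficient conditions for its invariance. They turned to cyclic theory because this number is changed by compact perturbations, which puts it beyond the reach of K-theory.

Other traces of the same kind behave quite differently. If $1-T^*T$ and $1-TT^*$ are separately of trace class, then \eqref{eq:ck} is a Fredholm index. So is the trace of a difference of two projections \cite{Ef,ASS}. In each case some operators satisfy a quadratic relation modulo the trace class, and one takes the trace of the error. This paper asks which property of the relation decides whether the result is a Fredholm index, and how much invariance survives when it is not.

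For one operator with trace class self-commutator, Voiculescu \cite{Vo} proved invariance under Hilbert--Schmidt perturbations provided a quasicentral modulus vanishes. Liu and Zhao \cite{LZ} have recently shown that it always does. This is the closest earlier work. Exact solutions of the relations studied below are the subject of King's theorem in finite dimensions \cite{Ki} and of the theory of locally scalar representations in Hilbert space \cite{KR,Me}. Enomoto and Watatani \cite{EW} defined a defect for systems of four subspaces by means of Fredholm type indices.

\subsection{Outline of our approach}
We encode the relation by a quiver and a weight. Its index turns out to be governed by the solutions of the relation in \emph{matrices}. If an irreducible matrix solution moves in a one-parameter family, we replace the parameter by an operator with trace class self-commutator, and the index becomes real valued. If it moves in a two-parameter family, we replace the parameters by a non-amenable pair of operators, and the index loses all invariance beyond the trace class.

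The positive results use two mechanisms. The first is the quadratic growth of the preprojective algebra of an extended Dynkin quiver. The second is an induction which removes infinite multiples of rigid matrix solutions, one at a time, until only a finite dimensional space is left.

\subsection{The general formalism for systems of operators}
Let $Q$ be a finite quiver with vertex set $Q_0$ and arrows $a:s(a)\to t(a)$. Loops and multiple arrows are allowed. A \emph{representation} $X$ consists of separable complex Hilbert spaces $H_i$, $i\in Q_0$, and bounded operators $X_a:H_{s(a)}\to H_{t(a)}$. We regard the $X_a$ as operators on the graded space $H=\bigoplus_i H_i$, and call an operator \emph{diagonal} if it respects the grading. The moment map is the diagonal operator
\[
\mu(X):=\sum_a [X_a,X_a^*].
\]
A \emph{weight} $\la\in\rr^{Q_0}$ is identified with the operator acting as $\la_i$ on $H_i$. We call $X$ a \emph{$\la$-solution} if $\mu(X)=\la$. We write $\sL^p$ for the Schatten ideals and $\sL^\infty$ for the compact operators.

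\begin{dfn}
We say that \emph{the homological index of $X$ exists} in weight $\la$ if $\la-\mu(X)\in\sL^1$. It is then
\[
\HI_\la(X):=\Tr\big(\la-\mu(X)\big).
\]
\end{dfn}

In finite dimensions $\HI_\la(X)=\la\cdot\dv X$, where $\dv X=(\dim H_i)_i$. For a single arrow and $\la=(-1,1)$ we obtain minus the Fredholm index. For a single loop and $\la=0$ we obtain the Carey--Pincus index. The loop also accounts for \eqref{eq:ck} in every degree: for a contraction $T$, take $X=\big(\sum_{k<n}(1-T^*T)^k\big)^{1/2}T^*$.

A trace class perturbation of $X$ changes $\mu(X)$ by commutators with trace class operators, so it never changes the index. For larger ideals we use a notion of invariance which also allows the Hilbert spaces and their inner products to change.

\begin{dfn}\label{d:inv}
We say that $\HI_\la$ is \emph{$\sL^p$-invariant} if
\[
\HI_\la(X)-\HI_\la(X')=\sum_i\la_i\ind W_i
\]
whenever both indices exist and $W:H\to H'$ is a diagonal Fredholm operator with $X'_aW-WX_a\in\sL^p$ for all $a$.
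\end{dfn}

The case $W=1$ is invariance under perturbations in $\sL^p$. All our counterexamples work with $W=1$.

\subsection{The main results and outline of the paper}
Our first main result, Theorem \ref{t:tri}, matches the analytic behaviour of the index with the three representation types of connected quivers.
\begin{itemize}
\item For a Dynkin quiver, every $\HI_\la$ is $\sL^\infty$-invariant and takes values in $\sum_i\la_i\zz$.
\item For an extended Dynkin quiver, every $\HI_\la$ is $\sL^2$-invariant. For a suitable weight it takes all real values and is not $\sL^p$-invariant for any $p>2$.
\item For a wild quiver and a suitable weight, $\HI_\la$ is not $\sL^p$-invariant for any $p>1$. It even differs on isomorphic representations.
\end{itemize}

The second, Theorem \ref{t:quant}, concerns an individual relation. For an acyclic quiver and a rational weight $\la$, the index is $\sL^\infty$-invariant if and only if $\la$ is rigid in the sense of Definition \ref{d:rigid}. Theorem \ref{t:index} then computes it in terms of Fredholm indices. For all other rational weights it takes every real value.

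Section \ref{s:pre} collects the facts we need about quivers. Section \ref{s:inv} proves $\sL^2$-invariance and Section \ref{s:fred} proves the index theorem. In Section \ref{s:def} we deform a matrix solution, and in Section \ref{s:fail} we use the deformation to produce counterexamples. The main results are assembled in Section \ref{s:class}. The first Appendix determines when the trace of a sum of three operators with finite spectra is quantized. The second contains two auxiliary constructions.

\section{Preliminaries on quivers}\label{s:pre}

\subsection{The Euler form}
Put $\inn{\alpha,\beta}:=\sum_i\alpha_i\beta_i-\sum_a\alpha_{s(a)}\beta_{t(a)}$, and let $C$ be the matrix of the form $\inn{\alpha,\beta}+\inn{\beta,\alpha}$. A connected quiver is \emph{Dynkin} if $C$ is positive definite, \emph{extended Dynkin} if $C$ is positive semidefinite and singular, and \emph{wild} otherwise. The single loop is extended Dynkin.

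For a finite dimensional representation $M$ and any representation $X$, define
\[
d_{M,X}:\bigoplus_i\Hom_\cc(M_i,H_i)\to\bigoplus_a\Hom_\cc(M_{s(a)},H_{t(a)}),\qquad
\phi\mapsto(X_a\phi-\phi M_a)_a.
\]
Both spaces carry the Hilbert--Schmidt inner product. The kernel and the algebraic cokernel of $d_{M,X}$ are $\Hom(M,X)$ and $\Ext(M,X):=\Ext^1(M,X)$ in the category of all modules over the path algebra. The functor $\Ext(M,\cdot)$ is right exact. For finite dimensional $X$ we have $\ind d_{M,X}=\inn{\dv M,\dv X}$.

We call $M$ \emph{rigid} if $\Ext(M,M)=0$. Equivalently, its isomorphism class is Zariski open in the vector space $\Rep(\dv M)$ of all representations with that dimension vector. In particular each dimension vector has at most one rigid representation up to isomorphism.

\subsection{Solutions and stability}
Let $X$ be a $\la$-solution and let $P$ be the projection onto a finite dimensional graded subspace $U$. Evaluating $\Tr(P\mu(X))$ gives
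\begin{equation}\label{eq:sub}
\la\cdot\dv U=\sum_a\big(\|PX_aP^\perp\|_2^2-\|P^\perp X_aP\|_2^2\big).
\end{equation}
Thus $\la\cdot\dv U\ge0$ if $U$ is a subrepresentation, with equality only if $U$ is reducing. If $U$ is invariant under the adjoints $X_a^*$, then $\la\cdot\dv U\le0$.

Next let $S$ be a finite dimensional $\la$-solution, $X$ any representation and $\phi:S\to H$ a diagonal map. Expanding the squares gives
\begin{equation}\label{eq:boch}
\sum_a\|X_a^*\phi-\phi S_a^*\|_2^2=\|d_{S,X}\phi\|^2+\Tr\big(\phi^*(\mu(X)-\la)\phi\big).
\end{equation}
A nonzero solution is \emph{irreducible} if it has no proper nonzero graded reducing subspace. By \eqref{eq:boch}, a finite dimensional irreducible solution $V$ has only scalar endomorphisms. Hence
\[
g(V):=\dim\Ext(V,V)=1-\inn{\dv V,\dv V}.
\]

A finite dimensional representation $V$ with $\la\cdot\dv V=0$ is \emph{$\la$-semistable} if $\la\cdot\dv U\ge0$ for all subrepresentations $U$. It is \emph{$\la$-stable} if moreover $V\neq 0$ and the inequality is strict for $0\ne U\ne V$. A semistable representation has a filtration with stable factors. By King's theorem \cite[Section 6]{Ki}, a $\la$-stable representation with $\la$ integral has inner products which make it an irreducible $\la$-solution.

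The next lemma combines arguments of Kac \cite{Ka} and Schofield \cite{Sc2}.

\begin{lemma}\label{l:exist}
If $Q$ is extended Dynkin or wild, there are an integral weight $\la$ and a finite dimensional irreducible $\la$-solution $V$, nonzero at every vertex, with $g(V)=1$ or $g(V)\ge2$ respectively.
\end{lemma}
\begin{proof}
By the Perron--Frobenius theorem there is an indivisible vector $\alpha$ of positive integers with $C\alpha=0$, respectively $(C\alpha)_i<0$ for all $i$. Write $\alpha=\beta+\beta'$ with nonzero dimension vectors $\beta,\beta'$, and put $x_i=\beta_i/\alpha_i$. Then
\[
\inn{\beta,\beta'}+\inn{\beta',\beta}
=\sum_i\alpha_i(C\alpha)_i\,x_i(1-x_i)+\frac12\sum_{i\ne j}C_{ij}\alpha_i\alpha_j(x_i-x_j)^2<0,
\]
because $Q$ is connected and $x$ is not constant.

The pairs consisting of a point of $\Rep(\alpha)$ and a subrepresentation of dimension $\beta$ form a variety of dimension $\dim\Rep(\alpha)+\inn{\beta,\beta'}$. So every proper nonzero subrepresentation of a generic $V\in\Rep(\alpha)$ satisfies $\inn{\beta,\beta'}\ge0>\inn{\beta',\beta}$. Thus $V$ is stable for the weight $\la\cdot\beta:=\inn{\beta,\alpha}-\inn{\alpha,\beta}$. Now apply King's theorem, and note that $\inn{\alpha,\alpha}$ is zero, respectively negative.
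\end{proof}

\subsection{Three results from representation theory}
\begin{enumerate}
\item[(R1)] The preprojective algebra $\Lambda$ is the path algebra of $Q$, with a reversed arrow $\bar a$ adjoined for each $a$, modulo the relation $\sum_a[a,\bar a]=0$. It is graded by path length. For extended Dynkin $Q$ it is a graded corner of $\cc[x,y]\rtimes\Gamma$ with $\Gamma$ a finite group \cite{CH}. Hence $\dim\Lambda_n=O(n)$.
\item[(R2)] Let $Q$ be acyclic and $M$ rigid. The finite dimensional $U$ with $\Hom(M,U)=\Ext(M,U)=0$ form a subcategory closed under kernels, cokernels and extensions. It is equivalent to the category of finite dimensional representations of a finite acyclic quiver \cite{GL,Sc1}.
\item[(R3)] Let $Q$ be acyclic. The polynomial semi-invariants on $\Rep(\gamma)$ are spanned by the functions $M\mapsto\det d_{M,U}$ with $\inn{\gamma,\dv U}=0$ \cite[Theorem 1]{DW}.
\end{enumerate}

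\section{Invariance properties of the homological index}\label{s:inv}

The method of this Section is that of Liu and Zhao \cite{LZ}, who treat the single loop. It combines the scaled graphs of Berger \cite{Be} with a counting argument of Brown \cite{Br}. What we add is that the count is controlled by the preprojective algebra, and that the weight drops out of the graph identity.

\begin{dfn}
An \emph{approximate unit} for $X$ is a sequence of diagonal finite rank operators $A_n$ such that $n\|[X_a,A_n]\|_2\to0$ for all $a$, and such that both $\{x:A_nx\to x\}$ and $\{x:A_n^*x\to x\}$ are dense in $H$.
\end{dfn}

No bound on $\|A_n\|$ is required. The existence of an approximate unit is preserved by bounded isomorphisms of representations.

\begin{prop}\label{p:graph}
Suppose that $X$ and $X'$ have approximate units and that their indices exist in weight $\la$. If there is an invertible diagonal $W:H\to H'$ with $K_a:=X'_aW-WX_a\in\sL^2$ for all $a$, then $\HI_\la(X)=\HI_\la(X')$.
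\end{prop}
\begin{proof}
Let $(A_n)$ be an approximate unit for $X$. Put $B_n:=nWA_n$ and $Z:=X\oplus X'$. Let $P_n$ be the projection of $H\oplus H'$ onto the graph of $B_n$. The operator $D_n:=P_n-(1\oplus0)$ has finite rank. Its trace at each vertex is zero, since there $B_n^*B_n$ and $B_nB_n^*$ have the same nonzero eigenvalues. So $\Tr(D_n\la)=0$. Since $[D_n,Z_a]=[P_n,Z_a]$, we also have
\[
\Tr\big(D_n[Z_a,Z_a^*]\big)=\Tr\big([P_n,Z_a]Z_a^*\big)=\|P_nZ_aP_n^\perp\|_2^2-\|P_n^\perp Z_aP_n\|_2^2 .
\]
The usual isometries onto the graph and its complement now give
\begin{equation}\label{eq:graph}
\Tr\big(D_n(\la-\mu(Z))\big)\le\sum_a\big\|(1+B_nB_n^*)^{-1/2}(X'_aB_n-B_nX_a)(1+B_n^*B_n)^{-1/2}\big\|_2^2 .
\end{equation}

The graph contains the vectors $(x/n,WA_nx)$, and its complement contains the vectors $(A_n^*W^*y,-y/n)$. Hence $P_n\to0\oplus1$ strongly. It follows that the left side of \eqref{eq:graph} tends to $\HI_\la(X')-\HI_\la(X)$, and that $(1+B_nB_n^*)^{-1/2}\to0$ strongly. Moreover
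\[
X'_aB_n-B_nX_a=K_aW^{-1}B_n+nW[X_a,A_n].
\]
So each norm on the right of \eqref{eq:graph} is at most
\[
\|(1+B_nB_n^*)^{-1/2}K_a\|_2\,\|W^{-1}\|+n\|W\|\,\|[X_a,A_n]\|_2,
\]
which tends to zero. Thus $\HI_\la(X')\le\HI_\la(X)$. The same argument with $W^{-1}$ gives the reverse inequality.
\end{proof}

\emph{For the rest of this Section $Q$ is extended Dynkin and $X$ is an arbitrary representation.}

\begin{lemma}\label{l:brown}
Let $Y_a:H_{t(a)}\to H_{s(a)}$ be Hilbert--Schmidt operators such that $F:=\sum_a[X_a,Y_a]$ has finite rank. Then $\Tr F=0$.
\end{lemma}
\begin{proof}
Let paths in the doubled quiver act by $a\mapsto X_a$ and $\bar a\mapsto Y_a$. Let $L_0$ be the range of $F$, a graded subspace. Let $L_n$ be the span of the images of $L_0$ under paths of length at most $n$. A degree $n$ element of the ideal generated by $\sum_a[a,\bar a]$ maps $L_0$ into $L_{n-2}$. So $L_n/L_{n-1}$ is a quotient of $\Lambda_n\ot L_0$, and has dimension $O(n)$ by (R1).

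Let $P_n$ be the projection onto $L_n$ and $E_n:=P_n-P_{n-1}$. We have $P_n^\perp X_aP_n=E_{n+1}X_aE_n$, and likewise for $Y_a$. A commutator of matrices has trace zero, so
\[
\Tr F=\Tr(P_nFP_n)=\sum_a\Tr\big(E_nX_aE_{n+1}Y_aE_n-E_nY_aE_{n+1}X_aE_n\big).
\]
By the Cauchy--Schwarz inequality there is a constant $c$ with
\[
\frac{|\Tr F|^2}{n}\le c\sum_a\big(\|E_{n+1}Y_aE_n\|_2^2+\|E_nY_aE_{n+1}\|_2^2\big)\qquad(n\ge1).
\]
The right side is summable over $n$. This forces $\Tr F=0$.
\end{proof}

\begin{lemma}\label{l:unit}
$X$ has an approximate unit.
\end{lemma}
\begin{proof}
Let $P$ be a diagonal finite rank projection. Consider the bounded map
\[
A\mapsto\big(([X_a,A])_a,\ AP,\ PA\big)
\]
on diagonal Hilbert--Schmidt operators. A bounded functional on its target is the trace pairing with a triple $((Y_a),U,U')$ of Hilbert--Schmidt operators, where $Y_a:H_{t(a)}\to H_{s(a)}$ and $U,U'$ are diagonal. If the functional annihilates the range, then $\sum_a[X_a,Y_a]=PU+U'P$. Lemma \ref{l:brown} gives $\Tr(PU+U'P)=0$, so the functional annihilates $(0,P,P)$.

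Therefore $(0,P,P)$ lies in the closure of the image of the finite rank operators. Choose $P=P_n$ increasing to $1$, and approximate to within $n^{-2}$.
\end{proof}

\begin{thm}\label{t:hs}
If $Q$ is extended Dynkin, then $\HI_\la$ is $\sL^2$-invariant for every weight $\la$.
\end{thm}
\begin{proof}
Let $W$ be as in Definition \ref{d:inv}. Add to $X$ the zero representation on $\ker W^*$, and to $X'$ the zero representation on $\ker W$. The indices increase by $\la\cdot\dv\ker W^*$ and $\la\cdot\dv\ker W$. A finite rank perturbation of $W\oplus0$ is an invertible diagonal map between the enlarged spaces. By Lemma \ref{l:unit} and Proposition \ref{p:graph} the new indices are equal.
\end{proof}

\section{The homological index as a Fredholm index}\label{s:fred}

In this Section $Q$ is acyclic. Every weight has a unique expression
\begin{equation}\label{eq:gamma}
\la\cdot\beta=c\cdot\beta-\inn{\gamma,\beta},\qquad c,\gamma\in[0,\infty)^{Q_0},\quad c_i\gamma_i=0\text{ for all }i.
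\end{equation}
Indeed, the equations $\gamma_i-c_i=\sum_{t(a)=i}\gamma_{s(a)}-\la_i$ can be solved recursively, starting from the sources.

\begin{dfn}\label{d:rigid}
The weight $\la$ is \emph{rigid} if $\gamma=\sum_k t_k\dv M^k$ for some numbers $t_k>0$ and some rigid representation $M=\bigoplus_kM^k$. We allow $M=0$.
\end{dfn}

Up to sign conventions, the rigid weights form the support of the cluster fan (or $g$-vector fan) of $Q$. See \cite{IT} for the connection with stability in finite dimensions. We use only the definition just given.

\emph{Throughout this Section $\la$ is rigid, and $M^k$ and $t_k$ are fixed.} Put $I:=\{i:c_i>0\}$, so that $M$ vanishes on $I$. Let $\mathcal W$ be the category of finite dimensional $U$ which vanish on $I$ and satisfy $\Hom(M,U)=\Ext(M,U)=0$. Its objects have $\la\cdot\dv U=0$.

We apply (R2) to the quiver with $I$ removed. It shows that $\mathcal W$ has finitely many simple objects, and that every nonempty set of them contains an $S$ with $\Ext(S,S')=0$ for all $S'$ in the set.

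Write $C^*(X)$ for the $C^*$-algebra generated by the $X_a$ and the projections onto the $H_i$. The operator $d_{M^k,X}$ is a matrix over this algebra. Recall that such a matrix is left invertible if and only if it is injective in every irreducible representation of the algebra.

\begin{lemma}\label{l:exact}
If $X$ is a $\la$-solution, then $H_i=0$ for $i\in I$, and every $d_{M^k,X}$ is invertible.
\end{lemma}
\begin{proof}
Every representation of $C^*(X)$ gives another $\la$-solution. So for invertibility it suffices to show that $d_{M^k,X}$ and its adjoint are injective for all solutions $X$.

Let $U$ be the image of a nonzero morphism $M^k\to X$. It vanishes on $I$, and $\Ext(M,U)=0$ by right exactness. Hence $\la\cdot\dv U=-\sum_jt_j\dim\Hom(M^j,U)<0$. This contradicts \eqref{eq:sub}.

Suppose next that $0\ne\psi=(\psi_a)\in\ker d_{M^k,X}^*$. Let $U$ be the smallest graded subspace which contains the ranges of the $\psi_a$ and is invariant under all $X_a^*$. It is finite dimensional because $Q$ is acyclic. Give it the compressed representation. Then $\psi\in\ker d_{M^k,U}^*$, so $\Ext(M^k,U)\ne0$.

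For any morphism $f:M^j\to U$ we have $(f^*\psi_a)_a\in\ker d_{M^k,M^j}^*=0$. So the orthogonal complement of $f(M^j)$ in $U$ contains the ranges of the $\psi_a$. It is also invariant under the adjoints, and therefore $f=0$. It follows that
\begin{equation}\label{eq:pos}
\la\cdot\dv U=c\cdot\dv U+\sum_jt_j\dim\Ext(M^j,U)>0,
\end{equation}
which again contradicts \eqref{eq:sub}.

Finally suppose that $0\ne x\in H_i$ with $i\in I$, and let $U$ be generated by $x$ under the adjoints. The image of any morphism $M^j\to U$ is orthogonal to $x$, hence zero as before. So \eqref{eq:pos} holds and gives the same contradiction.
\end{proof}

\begin{lemma}\label{l:irr}
Every irreducible $\la$-solution $X$ is finite dimensional, and is a simple object of $\mathcal W$.
\end{lemma}
\begin{proof}
A nonzero vector generates a finite dimensional subrepresentation $U_0$. Form Bongartz's universal extension
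\[
0\to U_0\to U_1\to M^{\oplus r}\to0,
\]
whose class is given by a basis of $\Ext(M,U_0)$. Since $M$ is rigid, $\Ext(M,U_1)=0$.

By Lemma \ref{l:exact} we have $\Hom(M,X)=\Ext(M,X)=0$. So the inclusion of $U_0$ extends to a morphism $U_1\to X$. Its image $U$ is a quotient of $U_1$ and a subrepresentation of $X$, and hence lies in $\mathcal W$. By \eqref{eq:sub}, every subrepresentation of $X$ lying in $\mathcal W$ is reducing. Thus $X=U$, and $X$ is simple in $\mathcal W$.
\end{proof}

Now suppose only that the index of $X$ exists. The irreducible representations of the image of $C^*(X)$ in the Calkin algebra are irreducible $\la$-solutions. Their isomorphism classes form a finite set $\Sigma(X)$ of simple objects of $\mathcal W$. This set is empty exactly when $H$ is finite dimensional. By Lemma \ref{l:exact}, the spaces $H_i$ with $i\in I$ are finite dimensional and the operators $d_{M^k,X}$ are Fredholm.

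The next Proposition is the main step. It lifts a summand from the Calkin algebra to an exact subrepresentation, with enough control to keep track of the trace.

\begin{prop}\label{p:split}
Suppose that the index of $X$ exists and that $\Sigma(X)\ne\emptyset$. Then there are $S\in\Sigma(X)$ and a closed subrepresentation $X'$, boundedly isomorphic to a multiple of $S$, with the following property. The compression $X''$ of $X$ to the orthogonal complement of $X'$ has an index, and
\[
\HI_\la(X'')=\HI_\la(X),\qquad\Sigma(X'')\subseteq\Sigma(X)\setminus\{S\}.
\]
\end{prop}
\begin{proof}
Choose $S\in\Sigma(X)$ with $\Ext(S,S')=0$ for all $S'\in\Sigma(X)$. Then $d_{S,X}$ is right invertible modulo compact operators, so it has closed range. Put $G:=\ker d_{S,X}$ and define
\[
\Phi:S\ot G\to H,\qquad\Phi(v\ot\phi)=\phi v .
\]
This is a bounded diagonal operator with $X_a\Phi=\Phi(S_a\ot1)$. Sum \eqref{eq:boch} over an orthonormal basis of $G$. Since $\mu(X)-\la\in\sL^1$, we obtain
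\begin{equation}\label{eq:adj}
X_a^*\Phi-\Phi(S_a^*\ot1)\in\sL^2 .
\end{equation}

Consequently $\Phi^*\Phi$ commutes modulo compacts with $C^*(S)\ot1=\End_\cc(S)\ot1$. Its partial trace over $S$ is the identity of $G$, so $\Phi^*\Phi-(\dim S)^{-1}$ is compact. Hence $\Phi$ is bounded below on $S\ot G_0$ for some closed subspace $G_0\subseteq G$ of finite codimension. Let $N:=\Phi(S\ot G_0)$. With respect to $H=N\oplus N^\perp$ write
\[
X_a=\begin{pmatrix}X'_a&B_a\\0&X''_a\end{pmatrix}.
\]
By \eqref{eq:adj} each $B_a$ is Hilbert--Schmidt.

The compressions of $\mu(X)$ to $N$ and $N^\perp$ are $\mu(X')+\sum_aB_aB_a^*$ and $\mu(X'')-\sum_aB_a^*B_a$. So the indices of $X'$ and $X''$ exist and add up to $\HI_\la(X)$. The $\la$-solution $S\ot1$ on $S\ot G_0$ has index zero, and has an approximate unit of commuting projections. It is isomorphic to $X'$, so $\HI_\la(X')=0$ by Proposition \ref{p:graph}.

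Since the $B_a$ are compact, $\Sigma(X'')\subseteq\Sigma(X)$. Suppose that $S\in\Sigma(X'')$. Then $d_{S,X''}$ is not left invertible modulo compacts. So there is a weakly null sequence of diagonal maps $\phi_n:S\to N^\perp$ of norm one with $d_{S,X''}\phi_n\to0$, and then $d_{S,X}\phi_n\to0$. As $d_{S,X}$ has closed range, the distance from $\phi_n$ to $G$ tends to zero. By weak convergence, so does the distance to $G_0$. But the elements of $G_0$ take values in $N$, so they are orthogonal to $\phi_n$. This is a contradiction.
\end{proof}

We can now prove the index theorem.

\begin{thm}\label{t:index}
Let $Q$ be acyclic and let $\la$ be rigid. If the homological index of $X$ exists, then each $d_{M^k,X}$ is Fredholm, $H_i$ is finite dimensional for $i\in I$, and
\begin{equation}\label{eq:index}
\HI_\la(X)=\sum_{i\in I}c_i\dim H_i-\sum_kt_k\ind d_{M^k,X}.
\end{equation}
Moreover $\HI_\la$ takes values in $\sum_i\la_i\zz$ and is $\sL^\infty$-invariant.
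\end{thm}
\begin{proof}
The finiteness assertions were shown above. Replacing $X$ by the representation $X''$ of Proposition \ref{p:split} leaves the left side of \eqref{eq:index} unchanged. It also leaves the right side unchanged. Indeed, $X'$ vanishes on $I$, and $d_{M^k,X}$ is triangular with diagonal entries $d_{M^k,X'}$ and $d_{M^k,X''}$, of which the first is invertible.

After finitely many such steps we reach a finite dimensional representation $U$. There both sides equal $\la\cdot\dv U$ by \eqref{eq:gamma}. This proves \eqref{eq:index} and the statement about values.

Now let $X,X',W$ be as in Definition \ref{d:inv} with $p=\infty$, and put $w_i:=\ind W_i$. Composition with $W$ intertwines $d_{M^k,X}$ and $d_{M^k,X'}$ modulo compacts. Hence $\ind d_{M^k,X}-\ind d_{M^k,X'}=\inn{\dv M^k,w}$. Also $\dim H_i-\dim H'_i=w_i$ for $i\in I$. So the two homological indices differ by $c\cdot w-\inn{\gamma,w}=\la\cdot w$.
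\end{proof}

The following Lemma will provide the converse. It does not assume that $\la$ is rigid.

\begin{lemma}\label{l:nonrigid}
Let $Q$ be acyclic and let $\la$ be a rational weight which is not rigid. Then there is a finite dimensional irreducible $\la$-solution $V$ with $g(V)\ge1$.
\end{lemma}
\begin{proof}
By scaling we may assume that $\la$ is integral, so that $\gamma$ is a nonzero dimension vector. We may also replace $Q$ by the full subquiver on the support of $\gamma$. Then $\la=-\inn{\gamma,\cdot}$.

There is no dense orbit in $\Rep(\gamma)$. By Rosenlicht's theorem there is a nonconstant rational invariant. Its numerator and denominator are linearly independent semi-invariants with the same character. The character of $M\mapsto\det d_{M,U}$ is given by the linear form $\inn{\cdot,\dv U}$. It determines $\dv U$, since the Euler form of an acyclic quiver is nondegenerate.

By (R3) there is therefore a dimension vector $\alpha$ for which the kernel $(M,U)\mapsto\det d_{M,U}$ on $\Rep(\gamma)\times\Rep(\alpha)$ has rank at least two. So for suitable $M,M'\in\Rep(\gamma)$ the rational function
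\[
f(U):=\det d_{M,U}/\det d_{M',U}
\]
takes infinitely many values on $\Rep(\alpha)$.

If $d_{M',U}$ is invertible, then every subrepresentation $U'$ of $U$ has $\Hom(M',U')=0$, and so $\la\cdot\dv U'\ge0$. Thus $U$ is semistable. By triangularity, $f(U)$ is the product of the corresponding ratios for the stable factors of $U$. Hence there are infinitely many isomorphism classes of stable representations of dimension at most $\alpha$. Only finitely many of them are rigid. Apply King's theorem to one which is not.
\end{proof}

\section{A family of deformations}\label{s:def}

\emph{In this Section and the next, $Q$ is arbitrary and $V$ is a finite dimensional irreducible $\la$-solution with $g:=g(V)\ge1$.}

We construct a Kuranishi family for $V$ whose parameters do not commute. Put $\mathfrak g:=\bigoplus_i\End_\cc(V_i)$ and $d:=d_{V,V}$. Thus $dh=([V_a,h])_a$ and $d^*K=\sum_a[V_a^*,K_a]$. The kernel of $d$ consists of the scalars, so $d^*d$ is invertible on the traceless part $\mathfrak g_0$.

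For any $\la$-solution $X$ and any diagonal operator $u$, the Jacobi identity and $[\la,u]=0$ give
\begin{equation}\label{eq:jac}
\sum_a[X_a^*,[X_a,u]]=\sum_a[X_a,[X_a^*,u]].
\end{equation}
In particular $d^*d$ commutes with taking adjoints.

Choose orthonormal bases $E^1,\dots,E^g$ of $\ker d^*$ and $(F^k)$ of the range of $d$. Fix a vertex $o$ with $V_o\ne0$, and let $e\in\mathfrak g$ be the projection onto $V_o$ divided by $\dim V_o$. Let $\mathcal A_\rho$ be the Banach $*$-algebra of power series $\sum_w c_ww$ in noncommuting variables $z_1,z_1^*,\dots,z_g,z_g^*$, with norm $\sum_w|c_w|\rho^{|w|}$.

\begin{prop}\label{p:kur}
For small $\rho>0$ there are $r_k\in\mathcal A_\rho$, with no terms of degree less than two, such that
\[
X(z):=V\ot1+\sum_jE^j\ot z_j+\sum_kF^k\ot r_k
\]
satisfies
\[
\mu(X(z))=\la+e\ot\nu(z),\qquad\nu(z):=\sum_j[z_j,z_j^*]+\sum_k[r_k,r_k^*].
\]
\end{prop}
\begin{proof}
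For self-adjoint $h\in\mathfrak g_0\ot\mathcal A_\rho$ put $K(h):=\sum_jE^j\ot z_j+dh$. Since $d^*K(h)=d^*dh$ is self-adjoint,
\[
\mu\big(V\ot1+K(h)\big)=\la-2d^*dh+\mu(K(h)).
\]
Let $\tr:\mathfrak g\ot\mathcal A_\rho\to\mathcal A_\rho$ be the partial trace, and consider the map
\[
h\mapsto(2d^*d)^{-1}\big(\mu(K(h))-e\ot\tr\mu(K(h))\big).
\]
It preserves self-adjointness and the absence of terms of degree less than two. On the ball $\|h\|\le\rho$ it has size $O(\rho^2)$ and Lipschitz constant $O(\rho)$. So for small $\rho$ it has a fixed point $h$ with both properties.

Define $r_k$ by $dh=\sum_kF^k\ot r_k$. Then $\mu(X(z))=\la+e\ot\tr\mu(K(h))$. The orthonormality of the $E^j$ and $F^k$ gives $\tr\mu(K(h))=\nu(z)$.
\end{proof}

We may substitute for $z$ any tuple $Z$ of operators of norm less than $\rho$ on a Hilbert space $G$. This gives a representation $X(Z)$ on $V\ot G$. If $\nu(Z)\in\sL^1$, its index exists and equals $-\Tr\nu(Z)$. Variables which we do not mention are set equal to zero.

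\section{Failure of invariance}\label{s:fail}

\subsection{One parameter}

\begin{prop}\label{p:one}
The index $\HI_\la$ takes every real value, already on representations for which $\la-\mu(X)$ vanishes away from the vertex $o$. There are also two representations on the same spaces whose indices exist and differ, and whose difference lies in $\sL^p$ for every $p>2$.
\end{prop}
\begin{proof}
Let $Y$ be an operator with $[Y^*,Y]\in\sL^1$. For words $w,w'$ in $Y,Y^*$ of lengths $m,m'$ the Leibniz rule gives
\[
\|[w,w']\|_1\le mm'\,\|Y\|^{m+m'-2}\,\|[Y^*,Y]\|_1 .
\]
So for $Z_1=tY$ and small real $t$, the series $\nu(tY)$ converges in trace norm. The index of $X(tY)$ therefore exists, is continuous in $t$, and satisfies
\[
\HI_\la(X(tY))=t^2\Tr[Y^*,Y]+O(t^4).
\]
Taking for $Y$ the unilateral shift and its adjoint, we obtain all values in a neighbourhood of zero. Finite direct sums give all real numbers.

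Now take $Y_0,Y_1$ from Lemma \ref{l:cauchy} and a small $t>0$. The index of $X(tY_0)$ is zero because $Y_0$ is normal, and the index of $X(tY_1)$ is not zero. On the ball of operator norm $R$, a word of length $m$ is Lipschitz for $\|\cdot\|_p$ with constant $mR^{m-1}$. Hence $X(tY_1)-X(tY_0)\in\sL^p$ for all $p>2$.
\end{proof}

\subsection{Two parameters}
We first construct an exact solution whose Laplacian has a spectral gap. We then change the inner product by a Green function of that Laplacian.

\begin{lemma}\label{l:gap}
If $g\ge2$, there are a nonzero $\la$-solution $X$ and $\kappa>0$ such that $\sum_a\|[X_a,u]\|_2^2\ge\kappa\|u\|_2^2$ for every diagonal $u\in\sL^2$.
\end{lemma}
\begin{proof}
Take the unitaries $U_1,U_2$ and the maps $\Gamma_1,\Gamma_2$ of Lemma \ref{l:cuntz}. Put $Z_j:=\ep U_j(1+b_j)$ for $j=1,2$, where the $b_j$ are self-adjoint and $\|b_j\|\le1/4$. With $R(b):=\ep^{-2}\sum_k[r_k(Z),r_k(Z)^*]$ we have
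\[
\ep^{-2}\nu(Z)=\sum_j\big(U_j(2b_j+b_j^2)U_j^*-(2b_j+b_j^2)\big)+R(b).
\]
Both the norm and the Lipschitz constant of $R$ are $O(\ep^2)$. So for small $\ep$ the equations
\[
b_j=-\tfrac12b_j^2-\tfrac12\Gamma_j(R(b))
\]
have a solution with $\|b_j\|=O(\ep^2)$, by the contraction principle. For this solution $\nu(Z)=0$. Hence $X:=X(Z)$ is a $\la$-solution, and
\[
X=V\ot1+\ep\sum_{j=1}^2E^j\ot U_j+O(\ep^2)
\]
in operator norm.

Write a diagonal $u\in\sL^2$ as $1\ot u_0+u_1$ with $u_1\in\mathfrak g_0\ot\sL^2$. Then, in Hilbert--Schmidt norm,
\[
([X_a,u])_a=du_1+\ep\sum_{j=1}^2E^j\ot[U_j,u_0]+O\big(\ep\|u_1\|_2+\ep^2\|u_0\|_2\big).
\]
The first two terms are orthogonal. By the injectivity of $d$ on $\mathfrak g_0$ and Lemma \ref{l:cuntz}, their sum has norm at least a fixed multiple of $\|u_1\|_2+\ep\|u_0\|_2$. This dominates the error when $\ep$ is small.
\end{proof}

\begin{prop}\label{p:two}
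If $g\ge2$, there are a $\la$-solution $X$ and a positive invertible diagonal operator $W$, with $W-1\in\sL^p$ for every $p>1$, such that the index of $WXW^{-1}$ exists and is not zero.
\end{prop}
\begin{proof}
Take $X$ from Lemma \ref{l:gap}, and let $\Delta u$ be the common value of the two sides of \eqref{eq:jac}. Write $X_a=A_a+iB_a$ with $A_a,B_a$ self-adjoint. Then $\Delta$ is the restriction to diagonal operators of $\sum_a(\operatorname{ad}_{A_a}^2+\operatorname{ad}_{B_a}^2)$. For self-adjoint $A$, the map $\exp(-t\operatorname{ad}_A^2)$ is a Gaussian average of unitary conjugations. By the Lie product formula, $e^{-t\Delta}$ is a contraction in trace norm.

Let $q$ be a diagonal rank one projection. Then $\|e^{-t\Delta}q\|_1\le1$ and $\|e^{-t\Delta}q\|_2\le e^{-\kappa t}$. By H\"older's inequality the integral
\[
u:=\int_0^\infty e^{-t\Delta}q\,dt
\]
converges in $\sL^p$ for every $p>1$. The operator $u$ is self-adjoint and $\Delta u=q$.

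For small $s>0$ put $P:=1+su$ and $W:=P^{1/2}$. Then $W-1\in\sL^p$ for all $p>1$, and
\[
\begin{split}
W^{-1}\mu(WXW^{-1})W&=\sum_a[X_a,P^{-1}X_a^*P]=\la+s\sum_a\big[X_a,P^{-1}[X_a^*,u]\big]\\
&=\la+sP^{-1}q-s^2\sum_aP^{-1}[X_a,u]P^{-1}[X_a^*,u].
\end{split}
\]
The last sum is of trace class because $u\in\sL^2$. So the index of $WXW^{-1}$ exists and equals $-s+O(s^2)$.
\end{proof}

\section{Classification of the homological indices}\label{s:class}

We now combine the preceding Sections.

\begin{thm}\label{t:tri}
Let $Q$ be a finite connected quiver.
\begin{enumerate}
\item If $Q$ is Dynkin, then for every weight $\la$ the index $\HI_\la$ is given by \eqref{eq:index}. It takes values in $\sum_i\la_i\zz$ and is $\sL^\infty$-invariant.
\item If $Q$ is extended Dynkin, then $\HI_\la$ is $\sL^2$-invariant for every $\la$. For some integral $\la$ it takes every real value, and is changed by a perturbation lying in $\bigcap_{p>2}\sL^p$.
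\item If $Q$ is wild, then for some integral $\la$ the index takes every real value, and is changed by conjugation with an invertible diagonal operator in $1+\bigcap_{p>1}\sL^p$. In particular it is changed by a perturbation lying in $\bigcap_{p>1}\sL^p$.
\end{enumerate}
\end{thm}
\begin{proof}
A Dynkin quiver is acyclic, and by Gabriel's theorem it has finitely many indecomposable representations. So every dimension vector has a dense orbit, that is, a rigid representation. The dimension vectors of the indecomposable summands of a rigid representation span a closed cone. There are finitely many such cones and they cover the rational points of $[0,\infty)^{Q_0}$, so they cover all of it. Thus every weight is rigid, and (1) follows from Theorem \ref{t:index}.

Part (2) follows from Theorem \ref{t:hs}, Lemma \ref{l:exist} and Proposition \ref{p:one}. Part (3) follows from Lemma \ref{l:exist} and Propositions \ref{p:one} and \ref{p:two}.
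\end{proof}

\begin{thm}\label{t:quant}
Let $Q$ be a finite acyclic quiver and let $\la$ be a rational weight. The following are equivalent:
\begin{enumerate}
\item $\la$ is rigid;
\item $\HI_\la$ is $\sL^\infty$-invariant;
\item $\HI_\la$ is invariant under perturbations in $\sL^p$ for some $p>2$;
\item $\HI_\la$ omits some real value;
\item every finite dimensional irreducible $\la$-solution is rigid.
\end{enumerate}
When they hold, the index is given by \eqref{eq:index}.
\end{thm}
\begin{proof}
By Theorem \ref{t:index}, (1) implies (2) and (4). Clearly (2) implies (3). By Proposition \ref{p:one}, each of (3) and (4) implies (5). By Lemma \ref{l:nonrigid}, (5) implies (1).
\end{proof}

As an example take $m$ parallel arrows and $\la=(-r,s)$, with $r,s$ positive integers. The index exists when $\sum_aX_a^*X_a-r$ and $\sum_aX_aX_a^*-s$ are of trace class. If $s\ge mr$, then $\gamma=(r,0)$ and $\la$ is rigid. Otherwise $\gamma=(r,mr-s)$ and $\inn{\gamma,\gamma}=r^2+s^2-mrs$. For this quiver, $\Rep(\gamma)$ has a dense orbit exactly when $\inn{\gamma,\gamma}>0$ \cite{Ka}. So the index is always an integer if $r^2+s^2>mrs$, and takes every real value otherwise.

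\medskip
\noindent\textbf{Remark.} Two questions about individual weights are not settled here. We have proved the converse to Theorem \ref{t:index} only for rational weights. For a wild quiver, we have not decided whether $\HI_\la$ is $\sL^2$-invariant when the largest value of $g(V)$ among irreducible matrix solutions is exactly one.

\section{Appendix I: Sums of operators with finite spectrum}

The next result extends the integrality of the trace of a difference of two projections, which is the case $(n_1,n_2,n_3)=(2,2,1)$. The passage between such operators and star shaped quivers is standard, see \cite{KR,Me}.

\begin{thm}
Let $n_1,n_2,n_3$ be positive integers. Given sets $\Omega_l\subset\rr$ with $n_l$ elements, consider the numbers $\Tr(A_1+A_2+A_3)$, where each $A_l$ is self-adjoint with spectrum in $\Omega_l$ and the sum is of trace class.
\begin{enumerate}
\item If $1/n_1+1/n_2+1/n_3>1$, these numbers always lie in the additive group generated by $\Omega_1\cup\Omega_2\cup\Omega_3$.
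\item Otherwise the sets $\Omega_l$ can be chosen so that every real number occurs.
\end{enumerate}
\end{thm}
\begin{proof}
Let $Q$ be the star with centre $o$ and three arms of $n_l-1$ vertices, with all arrows pointing towards $o$. It is Dynkin exactly in case (1).

Let $A$ be one of the three operators, and let its set be $\{\omega_0<\dots<\omega_m\}$. At distance $k$ from $o$ along its arm, place the spectral subspace of $A$ for $\{\omega_k,\dots,\omega_m\}$. Let the arrow leaving that vertex act as $(A-\omega_{k-1})^{1/2}$. The moment map at that vertex is the scalar $\omega_{k-1}-\omega_k$. At $o$ it is $\sum_l(A_l-\min\Omega_l)$. Take these scalars as the weight on the arms, and put $\la_o=-\sum_l\min\Omega_l$. The index is then $-\Tr(A_1+A_2+A_3)$, and Theorem \ref{t:tri} gives (1).

In case (2), apply Lemma \ref{l:exist}, and then Proposition \ref{p:one} with the vertex $o$. We get representations with arbitrary real index for which the relation holds exactly on the arms. Number the arrows of an arm $X_1,\dots,X_m$ outwards from $o$, and put $X_{m+1}=0$. Then $X_k^*X_k=X_{k+1}X_{k+1}^*-\la_k$. By descending induction, the spectrum of $X_1X_1^*$ lies in a set of at most $m+1$ points depending only on $\la$. Take these three operators, and subtract $\la_o$ from one of them. Their sum is of trace class, and its trace is minus the index.
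\end{proof}

\section{Appendix II: Two auxiliary constructions}

Both constructions use standard material. The first is a familiar singular integral model, and the second rests on the absence of traces on the Cuntz algebra.

\begin{lemma}\label{l:cauchy}
There are a normal operator $Y_0$ and an operator $Y_1$ such that $Y_1-Y_0\in\sL^p$ for all $p>2$, and $[Y_1^*,Y_1]$ is of trace class with nonzero trace.
\end{lemma}
\begin{proof}
Let $D$ be the unit disc and let $P$ be the projection of $L^2(\cc)$ onto $L^2(D)$. Let $G$ be convolution with $k(z)=\chi(z)/z$, where $\chi\in C_c^\infty(\cc)$ equals $1$ for $|z|\le2$. The function $k$ is integrable and $\bar\partial k$ is a finite measure. So $\widehat k(\xi)=O((1+|\xi|)^{-1})$. By \cite[Theorem 4.1]{Si}, the operator $K:=PGP$ lies in $\sL^p$ for all $p>2$.

The operators $P^\perp GP$ and $P^\perp G^*P$ are Hilbert--Schmidt, because $\int_{\cc\setminus D}|k(\pm(z-w))|^2\,dz$ grows only logarithmically as $w\in D$ approaches the boundary. Since $G$ is normal, it follows that $[K,K^*]\in\sL^1$.

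Let $Y_0$ be multiplication by $z$ on $L^2(D)$. Then $[Y_0,K]$ is the rank one operator $f\mapsto\int_Df$, which has trace $\pi$. So $Y_1:=Y_0+sK^*$ has trace class self-commutator, with trace $-2\pi s+s^2\Tr[K,K^*]$. Take $s>0$ small.
\end{proof}

\begin{lemma}\label{l:cuntz}
There are unitaries $U_1,U_2$ on a separable Hilbert space with the following properties.
\begin{enumerate}
\item There are bounded real linear maps $\Gamma_1,\Gamma_2$ on the self-adjoint bounded operators such that $\sum_j\big(U_j\Gamma_j(x)U_j^*-\Gamma_j(x)\big)=x$ for all $x$.
\item There is $c>0$ such that $\sum_j\|[U_j,u]\|_2\ge c\|u\|_2$ for all $u\in\sL^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$. Consider two self-adjoint $4\times4$ operator matrices. The first is $\operatorname{diag}(1,2,3,4)$. The second has, on and above the diagonal, the entry $1$ in positions $(1,2),(1,3),(1,4)$, the entries $s_1,s_2$ in positions $(2,3),(2,4)$, and zeros elsewhere. Let $U_1,U_2$ be their Cayley transforms. These generate the $4\times4$ matrices over $C^*(s_1,s_2)$. So the isometries $S_j:=1\ot s_j$ can be approximated in norm, as closely as we wish, by polynomials $p_j$ in $U_1^{\pm1},U_2^{\pm1}$.

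The map $y\mapsto\sum_j[S_j^*,S_jy]=2y-\sum_jS_jyS_j^*$ is invertible on the bounded operators. Hence so is $y\mapsto\sum_j[p_j^*,S_jy]$. We expand these commutators using
\[
[ab,y]=[a,by]+[b,ya],\qquad[U,y]=U(yU)U^*-yU,\qquad[U^*,y]=U^*y-U(U^*y)U^*.
\]
This writes any $x$ as $\sum_j(U_jy_jU_j^*-y_j)$, with $y_j$ depending linearly and boundedly on $x$. Taking self-adjoint parts proves (1).

For $u\in\sL^2$ we have $\sum_j\|S_ju\|_2^2=2\|u\|_2^2$ and $\sum_j\|uS_j\|_2^2=\|u\|_2^2$. Therefore $\sum_j\|[S_j,u]\|_2\ge(\sqrt2-1)\|u\|_2$. The same holds with a smaller constant for the $p_j$, and the Leibniz rule gives (2).
\end{proof}

\end{document}
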